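\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\rc}{\mathcal{R}}
\newcommand{\tbar}{\overline{T}}
\newcommand{\cbart}{\overline{\cat}(T)}
\newcommand{\modl}{\operatorname{mod}\Lambda}
\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
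\newtheorem*{cornonumber}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rk}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Pseudo-Morita equivalences and reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marsh and Palu showed that, in a triangulated category with a Serre functor,
the endomorphism algebras of a rigid object $T$ and of its mutation $T'$ are
pseudo-Morita equivalent. We give a short proof. The tensor and Hom functors
of the bimodule $\Hom(T',T)$ act as reflection functors: one replaces a linear
map by its cokernel, and the other replaces a linear map by its kernel.
Together with a lemma on projective presentations, this yields the equivalence
in its triangulated, module-theoretic and localised forms. The argument needs
neither the Serre functor nor the rigidity of $T'$.
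\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main results}

The purpose of this paper is to derive the theorem of Marsh and Palu~\cite{MP}
on mutations of rigid objects from the fact that a subspace of a vector space
and the corresponding quotient determine each other. A small example shows how
this comes about.

Let $T_1\to T_2\to T_3$ be the indecomposable projective representations of a
linearly oriented quiver of type $A_3$, viewed in the bounded derived category.
Mutating $T=T_1\oplus T_2\oplus T_3$ at $T_2$ gives
$T'=T_1\oplus T_2^*\oplus T_3$, where there is a triangle
$T_2^*\to T_1\to T_2\to\Sigma T_2^*$. Modules over $\Lambda=\End(T)^\op$ and
over $\Lambda'=\End(T')^\op$ are, respectively, diagrams of vector spaces
\[
M_3\longrightarrow M_2\stackrel{\beta}{\longrightarrow}M_1
\qquad\text{and}\qquad
N_3\longrightarrow N_1\stackrel{\alpha}{\longrightarrow}N_2^*,
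\]
with zero composition in the second case. These two algebras appear in the
introduction of~\cite{MP}, where it is observed that their module categories
remain inequivalent after the simples at the mutated vertex are factored out.
However, the $\Lambda$-modules with $\beta$ injective and the
$\Lambda'$-modules with $\alpha$ surjective form equivalent categories. Both
describe a linear map together with a subspace of its target containing its
image. We will see that the same thing happens for every mutation.

Let $\cat$ be a Hom-finite Krull--Schmidt triangulated category, let
$T=\tbar\oplus R$ be a basic rigid object, and let $T'=\tbar\oplus R^*$ be its
mutation at $R$. The summand $R$ may be decomposable. Define $\Lambda$ and
$\Lambda'$ as above, and let $\bc\subseteq\modl$ and $\bc'\subseteq\modl'$
consist of the modules annihilated by the idempotent corresponding to $\tbar$.
Write $\rc$ for the class of epimorphisms with kernel in $\bc$, and $\rc^*$ for
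the class of monomorphisms with cokernel in $\bc'$.

\begin{thmx}\label{thmA}
The localisations $(\modl)_{\rc}$ and $(\modl')_{\rc^*}$ are equivalent.
\end{thmx}

Each localisation is also a subquotient of the module category. Let $\ec$
consist of the $\Lambda$-modules $M$ with $\Ext^1_\Lambda(M,S)=0$ for all
simple $S\in\bc$, and $\ec'$ of the $\Lambda'$-modules $N$ with
$\Ext^1_{\Lambda'}(S',N)=0$ for all simple $S'\in\bc'$.

\begin{thmx}\label{thmB}
We have equivalences
\[
(\modl)_{\rc}\simeq\ec/\add\cat(T,\Sigma R^*)
\quad\text{and}\quad
(\modl')_{\rc^*}\simeq\ec'/\add D\cat(R,\Sigma T').
\]
\end{thmx}

\begin{cornonumber}
The categories $\ec/\add\cat(T,\Sigma R^*)$ and $\ec'/\add D\cat(R,\Sigma T')$
are equivalent.
\end{cornonumber}

Behind these statements lies the main result of~\cite{MP}. It concerns the
category $\cbart$ of cones of morphisms from $\add\tbar$ to $\add T$.

\begin{thmx}\label{thmC}
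The categories $\cbart/(\Sigma T')$ and $\cbart/(T)$ are equivalent. If $\cat$
has a Serre functor, then the adjoint functors $G$ and $H$ of Marsh and Palu,
recalled in Corollary~\ref{cor:GH}, are quasi-inverse equivalences.
\end{thmx}

When $\cat$ has a Serre functor and $T'$ is rigid, these four statements are
Corollary~3.5, Corollary~3.4, Theorem~2.11 and Theorem~2.9 of~\cite{MP}. The
versions with simple modules, given in the introduction of that paper, are
discussed in Remark~\ref{rk:simple}.

The proof in~\cite{MP} builds $G$ and $H$ from approximations by $\cbart$ and
its Auslander--Reiten translate, and inverts the unit by a minimality argument
on indecomposable objects. A second, longer argument identifies the
localisations. Nakaoka~\cite{Nak} later interpreted the equivalence as an
equivalence of hearts of twin cotorsion pairs. Liu~\cite{Liu} extended it to
extriangulated categories, assuming the existence of certain cotorsion pairs;
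in the present setting he obtains these from the Serre functor.

Our proof has two steps. Proposition~\ref{prop:reflection} gives the
equivalence seen in the example, between subcategories $\fc\subseteq\modl$ and
$\gc\subseteq\modl'$. Theorem~\ref{thmA} follows from this alone.
Lemma~\ref{lem:presentation} then identifies $\cbart/(\Sigma T')$ with $\gc$
and $\cbart/(T)$ with $\fc$. No cotorsion pairs or hearts are involved, and we
never have to compute a morphism in a localisation. The proofs of
Theorems~\ref{thmA} and~\ref{thmB} are completed in Section~\ref{s:loc}, and
that of Theorem~\ref{thmC} in Subsection~\ref{ss:main}. We do not treat the
variant for subcategories mentioned in~\cite{MP}, nor the supplementary
comparison of two localisations of $\cat$ in \cite[Theorem~3.19]{MP}.

Both steps use classical ideas. The kernel and cokernel construction is that of
Bernstein, Gelfand and Ponomarev~\cite{BGP}. Its extension to quivers with
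potentials~\cite{DWZ} was used in~\cite{BIRS} to prove a nearly Morita
equivalence in the sense of~\cite{BMR}. The equivalence $\fc\simeq\gc$ is of
Brenner--Butler type~\cite{BB}; compare \cite[Proposition~3.2]{DIJ}. When the
sequences in Lemma~\ref{lem:exchange}(b) are short exact, our bimodule is the
tilting module of Hu and Xi~\cite{HX}; see also \cite[Section~4]{Lad}.
Lemma~\ref{lem:presentation} adapts the usual argument of \cite{BMR,KR} and
\cite[Proposition~6.2]{IY}. What is new, to our knowledge, is that these ideas
suffice for the theorem of Marsh and Palu, and under weaker hypotheses. The
only result we quote is the fact about direct summands stated in
Section~\ref{s:setup}.

\section{Setup and notation}\label{s:setup}

Throughout, $k$ is a field, $D=\Hom_k(-,k)$, and $\cat$ is a $k$-linear
Hom-finite Krull--Schmidt triangulated category with suspension $\Sigma$. For
an object or subcategory $U$, the symbol $(U)$ denotes the ideal of morphisms
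factoring through $\add U$, and $(U)(X,Y)$ is its part in $\cat(X,Y)$. We put
$U^\perp=\{X\mid\cat(U,X)=0\}$ and ${}^\perp U=\{X\mid\cat(X,U)=0\}$.

For objects $U$ and $V$, the full subcategory $U*V$ consists of the $X$
admitting a triangle $U_0\to X\to V_0\to\Sigma U_0$ with $U_0\in\add U$ and
$V_0\in\add V$. The operation $*$ extends to subcategories and is associative.
If $\cat(U,V)=0$, then $U*V$ is closed under direct summands
\cite[Proposition~2.1(1)]{IY}.

Modules are finite-dimensional left modules. We regard an $\End(A)^\op$-module
$M$ as a contravariant functor on $\add A$, by $M(U)=\Hom(\cat(A,U),M)$. Thus
the module $\cat(A,X)$ takes the value $\cat(U,X)$ at $U$.

Fix a basic object $T=\tbar\oplus R$ with $\cat(T,\Sigma T)=0$, and a triangle
\[
R^*\stackrel{a}{\longrightarrow}B\stackrel{b}{\longrightarrow}R
\stackrel{c}{\longrightarrow}\Sigma R^*
\]
in which $b$ is a minimal right $\add\tbar$-approximation. Put
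$T'=\tbar\oplus R^*$, $\Lambda=\End(T)^\op$, $\Lambda'=\End(T')^\op$ and
$\cbart=T*\Sigma\tbar$. The categories $\bc$ and $\bc'$ consist of the modules
vanishing at $\tbar$.

Part (c) of the following lemma, and its proof, are taken from
\cite[Lemma~2.7]{MP}.

\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item[(a)] We have $\cat(\tbar,\Sigma T')=0$.
\item[(b)] The following sequences are exact:
\begin{gather*}
\cat(R,T)\to\cat(B,T)\to\cat(R^*,T)\to0,\\
\cat(T',R^*)\to\cat(T',B)\to\cat(T',R)\to0.
\end{gather*}
In particular, $a$ is a left $\add\tbar$-approximation.
\item[(c)] We have $\cbart=T*\Sigma\tbar=\tbar*\Sigma T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\cat(\tbar,b)$ is onto and $\cat(\tbar,\Sigma B)=0$, so
$\cat(\tbar,\Sigma R^*)=0$.

(b) Only the two surjectivities need proof. Since $\cat(\Sigma^{-1}R,T)=0$,
every morphism $R^*\to T$ factors through $a$. Hence every morphism $T'\to R$
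factors through $\add\tbar$, and therefore through $b$.

(c) Both categories are closed under sums and summands, so the triangle gives
$\add T\subseteq\tbar*\Sigma T'$ and $\add\Sigma T'\subseteq T*\Sigma\tbar$.
Therefore
\[
T*\Sigma\tbar\subseteq\tbar*\Sigma T'*\Sigma\tbar=\tbar*\Sigma T'
\subseteq\tbar*T*\Sigma\tbar=T*\Sigma\tbar .
\]
The equalities hold because $\cat(\tbar,\Sigma T')=0$ and
$\cat(T,\Sigma\tbar)=0$, so that the extensions concerned split.
\end{proof}

\section{Pseudo-Morita equivalence}

\subsection{Adjunctions}

The $\Lambda'$-$\Lambda$-bimodule $W=\cat(T',T)$ defines a pair of adjoint
functors
\[
\Phi^-=W\otimes_\Lambda-\colon\modl\to\modl',\qquad
\Phi^+=\Hom_{\Lambda'}(W,-)\colon\modl'\to\modl .
\]

\begin{defi}
Let $\fc$ be the full subcategory of $\Lambda$-modules $M$ for which
$M(b)\colon M(R)\to M(B)$ is injective. Let $\gc$ be the full subcategory of
$\Lambda'$-modules $N$ for which $N(a)\colon N(B)\to N(R^*)$ is surjective.
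\end{defi}

\begin{prop}\label{prop:reflection}
\begin{enumerate}
\item[(a)] The functor $\Phi^-$ vanishes on $\bc$ and takes values in $\gc$.
The functor $\Phi^+$ vanishes on $\bc'$ and takes values in $\fc$.
\item[(b)] The unit $M\to\Phi^+\Phi^-M$ lies in $\rc$, and is invertible if
$M\in\fc$. The counit $\Phi^-\Phi^+N\to N$ lies in $\rc^*$, and is invertible
if $N\in\gc$.
\end{enumerate}
In particular, $\Phi^-$ and $\Phi^+$ restrict to quasi-inverse equivalences
between $\fc$ and $\gc$.
\end{prop}

\begin{proof}
For $U\in\add T'$ and $V\in\add T$ we have
\[
(\Phi^-M)(U)=\cat(U,T)\otimes_\Lambda M,\qquad
(\Phi^+N)(V)=\Hom_{\Lambda'}(\cat(T',V),N).
\]
By Yoneda's lemma, neither functor changes the restriction of a module to
$\add\tbar$. The unit $m\mapsto(w\mapsto w\otimes m)$ and the counit
$w\otimes\varphi\mapsto\varphi(w)$ are the identity there.

Apply $-\otimes_\Lambda M$ to the first sequence of
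Lemma~\ref{lem:exchange}(b), and $\Hom_{\Lambda'}(-,N)$ to the second. We
obtain exact sequences
\begin{gather}
M(R)\xrightarrow{\ M(b)\ }M(B)\xrightarrow{(\Phi^-M)(a)}(\Phi^-M)(R^*)
\longrightarrow0,\label{eq:coker}\\
0\longrightarrow(\Phi^+N)(R)\xrightarrow{(\Phi^+N)(b)}N(B)
\xrightarrow{\ N(a)\ }N(R^*).\label{eq:ker}
\end{gather}
This proves (a). It also shows that
\[
(\Phi^+\Phi^-M)(R)=\im M(b),\qquad
(\Phi^-\Phi^+N)(R^*)=N(B)/\Ker N(a).
\]
The unit commutes with the action of $b$ and is the identity at $B$. Its
component at $R$ is therefore the surjection $M(R)\to\im M(b)$. In the same
way, the component of the counit at $R^*$ is the injection
$N(B)/\Ker N(a)\to N(R^*)$. This proves (b).
\end{proof}

\subsection{Main result}\label{ss:main}

We now pass from $\cat$ to modules. Each half of the next lemma will be applied
to both descriptions of $\cbart$.

\begin{lemma}\label{lem:presentation}
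Let $A\in\cat$ and $\Gamma=\End(A)^\op$, and let $U,V\in\add A$ satisfy
$\cat(U,\Sigma V)=0$. Define functors $\cat\to\operatorname{mod}\Gamma$ by
\[
PX=(U)(A,X),\qquad QX=D\big((\Sigma V)(X,\Sigma A)\big).
\]
Let $X\in U*\Sigma V$ and $Y\in\cat$. Below, $U_0$ ranges over $\add U$ and
$V_1$ over $\add V$.
\begin{enumerate}
\item[(a)] The map $\cat(X,Y)\to\Hom_\Gamma(PX,PY)$ is onto, with kernel
$(\Sigma V)(X,Y)=(U^\perp)(X,Y)$. The essential image of $U*\Sigma V$ under $P$
consists of the cokernels of maps $\cat(A,V_1)\to\cat(A,U_0)$.
\item[(b)] The map $\cat(Y,X)\to\Hom_\Gamma(QY,QX)$ is onto, with kernel
$(U)(Y,X)=({}^\perp\Sigma V)(Y,X)$. The essential image of $U*\Sigma V$ under
$Q$ consists of the kernels of maps $D\cat(V_1,A)\to D\cat(U_0,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a triangle $V_1\stackrel{u}{\to}U_0\stackrel{p}{\to}X\to\Sigma V_1$. As
$\cat(U,\Sigma V_1)=0$, every morphism $U\to X$ factors through $p$. Hence
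\[
\cat(A,V_1)\to\cat(A,U_0)\to PX\to0
\]
is exact. Every map $\cat(A,V_1)\to\cat(A,U_0)$ is induced by some $u$, so the
essential image is as stated. Applying $\Hom_\Gamma(-,PY)$ gives
\[
\Hom_\Gamma(PX,PY)=\{g\in\cat(U_0,Y)\mid gu=0\},
\]
with $Pf$ corresponding to $fp$. By the triangle, every such $g$ is of the form
$fp$, and $fp=0$ implies $f\in(\Sigma V)$. Conversely,
$(\Sigma V)\subseteq(U^\perp)$ and $P$ vanishes on $U^\perp$. This proves (a).

For (b), apply (a) to the triple $(\Sigma A,\Sigma V,\Sigma U)$ in $\cat^\op$,
whose suspension is $\Sigma^{-1}$, and compose with $D$.
\end{proof}

By Lemma~\ref{lem:exchange}, the triples $(A,U,V)=(T',\tbar,T')$ and
$(T,T,\tbar)$ both satisfy the hypothesis, and both have $U*\Sigma V=\cbart$.
From now on, $P$ refers to the first triple and $Q$ to the second:
\[
PX=(\tbar)(T',X)\in\modl',\qquad
QX=D\big((\Sigma\tbar)(X,\Sigma T)\big)\in\modl .
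\]

\begin{theo}\label{thm:main}
We have equivalences of categories
\[
\cbart/(\Sigma T')\stackrel{P}{\longrightarrow}\gc
\stackrel{\Phi^+}{\longrightarrow}\fc
\stackrel{Q}{\longleftarrow}\cbart/(T).
\]
\end{theo}

\begin{proof}
The middle equivalence is Proposition~\ref{prop:reflection}. By
Lemma~\ref{lem:presentation}, the outer functors are fully faithful. The image
of $P$ consists of the quotients of modules in $\add\cat(T',\tbar)$, that is,
of the modules $N$ generated by $N(\tbar)$. Since every morphism $R^*\to\tbar$
factors through $a$, the submodule generated by $N(\tbar)$ has the value
$\im N(a)$ at $R^*$. So the image of $P$ is $\gc$.

The image of $Q$ consists of the submodules of modules in
$\add D\cat(\tbar,T)$, that is, of the modules $M$ having no non-zero submodule
in $\bc$. Since every morphism $\tbar\to R$ factors through $b$, the largest
submodule in $\bc$ has the value $\Ker M(b)$ at $R$. So the image of $Q$ is
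$\fc$.
\end{proof}

This proves the first assertion of Theorem~\ref{thmC}. The next lemma allows us
to recognise the particular functors considered in~\cite{MP}.

\begin{lemma}\label{lem:compare}
There are isomorphisms $\Phi^-\cat(T,X)\simeq PX$ and
$\Phi^+D\cat(X,\Sigma T')\simeq QX$, natural in $X\in\cat$.
\end{lemma}

\begin{proof}
Composition defines a map $W\otimes_\Lambda\cat(T,X)\to\cat(T',X)$, which is
the identity at $\tbar$. By~\eqref{eq:coker}, its component at $R^*$ is the map
$\Coker\cat(b,X)\to\cat(R^*,X)$ induced by $a$. This is injective by the
triangle, and its image is $(\tbar)(R^*,X)$.

Similarly, the composition map
$\cat(X,\Sigma T')\otimes_{\Lambda'}W\to\cat(X,\Sigma T)$ is the identity at
$\tbar$. At $R$ it is the injection $\Coker\cat(X,\Sigma a)\to\cat(X,\Sigma R)$
induced by $\Sigma b$, with image $(\Sigma\tbar)(X,\Sigma R)$. Applying $D$
gives the second isomorphism.
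\end{proof}

If $\cat$ has a Serre functor $\nu$, we put $\tau=\Sigma^{-1}\nu$. The category
$\tau\cbart$ is called $\underline{\cat}(T')$ in~\cite{MP}.

\begin{cor}\label{cor:GH}
Suppose that $\cat$ has a Serre functor. The inclusions induce fully faithful
functors
\[
\cbart/(\Sigma T')\stackrel{I}{\longrightarrow}\cat/(\tbar^\perp)
\stackrel{J}{\longleftarrow}\tau\cbart/(\tau T).
\]
The functor $I$ has a right adjoint $I^r$, the functor $J$ has a left adjoint
$J^l$, and $G=J^lI$ and $H=I^rJ$ are quasi-inverse equivalences.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:compare}, $P$ sends all of $\cat$ into $\gc$ and $Q$ sends
all of $\cat$ into $\fc$. Let $P^{-1}$ and $Q^{-1}$ be quasi-inverses of the
equivalences in Theorem~\ref{thm:main}. Lemma~\ref{lem:presentation}(a) says
that $I$ is fully faithful and that $\Hom(IX,Y)\simeq\Hom_{\Lambda'}(PX,PY)$.
Thus $I^r=P^{-1}P$ is a right adjoint. Likewise, by part (b), the functor
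$\cbart/(T)\to\cat/({}^\perp\Sigma\tbar)$ is fully faithful with left adjoint
$Q^{-1}Q$. Serre duality gives $\cat(-,\tau X)\simeq D\cat(X,\Sigma-)$, so that
$\tau({}^\perp\Sigma\tbar)=\tbar^\perp$. Transport along $\tau$ now gives the
claims about $J$.

Let $X\in T*\Sigma\tbar$. Since $T$ is rigid, every morphism $X\to\Sigma T$
factors through $\add\Sigma\tbar$. Hence
$QX=D\cat(X,\Sigma T)\simeq\cat(T,\tau X)$, and Lemma~\ref{lem:compare} gives
natural isomorphisms
\[
H(\tau X)=P^{-1}P(\tau X)\simeq P^{-1}\Phi^-\cat(T,\tau X)\simeq P^{-1}\Phi^-QX .
\]
So $H$ is an equivalence, and its left adjoint $G$ is a quasi-inverse.
\end{proof}

\subsection{A module-theoretic interpretation}

The two remaining cases of Lemma~\ref{lem:presentation} describe $\ec$ and
$\ec'$, as in \cite[Lemmas~2.12 and~2.13]{MP}.

\begin{prop}\label{prop:ec}
The functors $\cat(T,-)$ and $D\cat(-,\Sigma T')$ induce equivalences
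\[
\cbart/(\Sigma T')\simeq\ec/\add\cat(T,\Sigma R^*)
\quad\text{and}\quad
\cbart/(T)\simeq\ec'/\add D\cat(R,\Sigma T').
\]
\end{prop}

\begin{proof}
If $M_1\to M_0\to M\to0$ is a minimal projective presentation and $S$ is
simple, then $\Ext^1_\Lambda(M,S)=\Hom_\Lambda(M_1,S)$. So $\ec$ consists of
the modules having a projective presentation with $M_1\in\add\cat(T,\tbar)$. By
Lemma~\ref{lem:presentation}(a) for $(T,T,\tbar)$, the functor $\cat(T,-)$
induces an equivalence $\cbart/(\Sigma\tbar)\simeq\ec$. Dually, by
Lemma~\ref{lem:presentation}(b) for $(T',\tbar,T')$, the functor
$D\cat(-,\Sigma T')$ induces an equivalence $\cbart/(\tbar)\simeq\ec'$. It
remains to factor out $\Sigma R^*$ in the first case and $R$ in the second.
\end{proof}

Together with Theorem~\ref{thm:main}, this proves the Corollary of the
introduction.

\section{Localisation}\label{s:loc}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}

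\begin{prop}\label{prop:loc}
The functors $\Phi^-$ and $\Phi^+$ induce equivalences $(\modl)_\rc\simeq\gc$
and $(\modl')_{\rc^*}\simeq\fc$.
\end{prop}

\begin{proof}
The functor $\Phi^-$ is right exact and vanishes on $\bc$, so it inverts $\rc$.
The induced functor $(\modl)_\rc\to\gc$ has $\Phi^+$ as a quasi-inverse:
by Proposition~\ref{prop:reflection}(b), the counit is invertible on $\gc$ and
the unit becomes invertible in $(\modl)_\rc$. The second statement follows in
the same way from the left exactness of $\Phi^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We have $(\modl)_\rc\simeq\gc\simeq\fc\simeq(\modl')_{\rc^*}$ by
Propositions~\ref{prop:reflection} and~\ref{prop:loc}.
\end{proof}

We also recover \cite[Theorem~3.2]{MP}.

\begin{theo}\label{thm:loc}
The functors $\cat(T,-)$ and $D\cat(-,\Sigma T')$ induce equivalences
\[
\cbart/(\Sigma T')\simeq(\modl)_\rc
\quad\text{and}\quad
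\cbart/(T)\simeq(\modl')_{\rc^*}.
\]
\end{theo}

\begin{proof}
By Lemma~\ref{lem:compare}, their composites with the equivalences of
Proposition~\ref{prop:loc} are isomorphic to $P$ and $Q$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
This follows from Theorem~\ref{thm:loc} and Proposition~\ref{prop:ec}.
\end{proof}

\subsection{Other forms of the statements}

\begin{rk}
In~\cite{MP}, the categories $\bc$ and $\bc'$ are defined as the essential
images of $\tbar^\perp$ under $\cat(T,-)$ and of ${}^\perp\Sigma\tbar$ under
$D\cat(-,\Sigma T')$, with $T$ and $T'$ rigid. These agree with our
definitions. Indeed, both functors are then dense, by
Lemma~\ref{lem:presentation} with $A=U=V$, and the values of the two modules at
$\tbar$ are $\cat(\tbar,X)$ and $D\cat(X,\Sigma\tbar)$.
\end{rk}

\begin{rk}\label{rk:simple}
Suppose that $R$ is indecomposable. By Lemma~\ref{lem:exchange} and the long
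exact sequences, composition with $c$ gives bijections
\[
\End(R)/(\tbar)\stackrel{\sim}{\longrightarrow}\cat(R,\Sigma R^*)
\stackrel{\sim}{\longleftarrow}\End(R^*)/(\tbar).
\]
They identify the two outer algebras, since $cf=(\Sigma g)c$ and
$cf'=(\Sigma g')c$ imply $cff'=\Sigma(gg')c$. A non-zero summand of $R^*$ in
$\add\tbar$ would split off along the left approximation $a$, contradicting the
minimality of $b$. Thus $\End(R^*)$ is local, and each of $\bc$, $\bc'$
contains a single simple module, say $S$ and $S^*$.

Every morphism in $\rc$ is a composite of epimorphisms with kernel in $\add S$,
and dually for $\rc^*$. So Theorem~\ref{thmA} is unchanged if $\bc$ and $\bc'$
are replaced by $\add S$ and $\add S^*$. This gives \cite[Theorem~A]{MP}.

If $\Lambda$ has no loop at $R$, then $\End(R)/(\tbar)$ is a division algebra,
and the bijections above give $\cat(T,\Sigma R^*)\simeq S$ and
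$D\cat(R,\Sigma T')\simeq S^*$. Theorem~\ref{thmB} then reads
$(\modl)_\rc\simeq\ec/\add S$ and $(\modl')_{\rc^*}\simeq\ec'/\add S^*$, which
is \cite[Theorem~B]{MP}. The absence of a loop is not listed among the
hypotheses of that theorem, but it is used in the proof there, and
Subsection~\ref{ss:loop} shows that it cannot be omitted.
\end{rk}

\section{Examples}

\subsection{A mutation which is not rigid}

Let $\cat=D^b(\operatorname{mod}k)$, $\tbar=k$ and $R=\Sigma^2k$. Then $T$ is
rigid, $B=0$ and $R^*=\Sigma k$, so that $T'=k\oplus\Sigma k$ is not rigid.
Rigidity of $T'$ is therefore a genuine restriction, even in the presence of a
Serre functor. Theorem~\ref{thmC} still applies. Here
$\cbart=\add(k\oplus\Sigma k\oplus\Sigma^2k)$, and the two quotients are
$\add k$ and $\add\Sigma k$.

\subsection{A loop in an acyclic cluster category}\label{ss:loop}

Let $\cat$ be the cluster category of an acyclic quiver $\Delta$ of type
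$\widetilde{A}_2$. Take $\tbar=0$, and let $T=R$ be a quasi-simple module in
the tube of rank two. Then $T$ is rigid and
\[
\End_\cat(R)=\End_{k\Delta}(R)\oplus\Ext^1_{k\Delta}(R,\tau^{-1}R)
\simeq k[x]/(x^2).
\]
Every epimorphism lies in $\rc$, so $(\modl)_\rc$ is equivalent to the zero
category. We have $\ec=\add\Lambda$ and $\cat(T,\Sigma R^*)\simeq\Lambda$, in
agreement with Theorem~\ref{thmB}. On the other hand, the identity of $\Lambda$
does not factor through $\add S$, so $\ec/\add S$ is not zero.

\end{document}
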